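\documentclass[11pt,reqno]{amsart}

\usepackage{amsthm, amsmath, amssymb, mathtools, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LC}{\mathsf{LC}}
\newcommand{\QInt}{\mathsf{QInt}}
\newcommand{\QCl}{\mathsf{QCl}}
\newcommand{\QLC}{\mathsf{QLC}}
\newcommand{\QCD}{\mathsf{QCD}}
\newcommand{\QG}{\mathsf{QG}}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\Tight}{\mathrm{Tight}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Last}{\mathrm{Last}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\val}[1]{\lVert #1 \rVert}

\begin{document}

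\title[Interpolation in predicate extensions of G\"odel-Dummett logic]{Interpolation in predicate extensions\\ of G\"odel-Dummett logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The G\"odel-Dummett logic $\LC$, which is the logic of G\"odel algebras, has the Craig interpolation property. We prove that no intermediate predicate logic with propositional fragment $\LC$ has this property. In particular, interpolation fails in first-order G\"odel logic, which answers a long-standing question in the negative. We give explicit one-variable counterexamples for this logic and for the least predicate extension of $\LC$. We also show that exactly two intermediate predicate logics containing first-order G\"odel logic have interpolation: classical logic and the three-valued G\"odel logic. As a consequence, the first-order logic of a class of complete chains has interpolation iff each chain in the class has at most three elements.
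\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Craig interpolation is one of the basic properties that a logic may have, and for propositional logics it is governed by the way algebras can be amalgamated. Maksimova~\cite{Mak77} used this connection to show that exactly seven consistent extensions of intuitionistic propositional logic have interpolation. One of them is the G\"odel-Dummett logic $\LC$, axiomatized by $(p\to q)\vee(q\to p)$, whose algebraic models are the G\"odel algebras. Coproducts of G\"odel algebras have a concrete dual description, obtained by D'Antona and Marra~\cite{DM06} in the finite case and by Carai~\cite{Car24} in general: the points of the dual space are the ways of interleaving chains taken from the duals of the factors. Interpolation for $\LC$ reflects the fact that two chains can always be interleaved over a common part.

Much less is known about predicate logics. Intuitionistic predicate logic has interpolation by a theorem of Sch\"utte~\cite{Sch62}, while Mints, Olkhovikov, and Urquhart~\cite{MOU13} proved that the logic of constant domains does not. They left open the case of \emph{first-order G\"odel logic} $\QG$, in which formulas take values in $[0,1]$ and quantifiers are read as infima and suprema. Interpolation in first-order G\"odel logics is one of the problems collected by Aguilera and Baaz~\cite{AB17}, and the partial results pointed to a positive answer. Baaz, Gehrke, and van Gool~\cite{BGG18} found an interpolant in $\QG$ for the counterexample of~\cite{MOU13}, and Baaz and Lolic~\cite{BL20} obtained interpolation for the prenex fragment. A proof of interpolation for all of $\QG$ is claimed in~\cite{TPK24}.

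In Section~\ref{sec:counter} we show that $\QG$ does not have interpolation, so that this claim cannot be correct. The counterexample uses a single individual variable, and its two sides share a single unary predicate. It rests on the observation that a formula cannot tell whether the values of a predicate that lie below a given value converge to it, although either alternative can be enforced with the help of an extra predicate. The same idea shows that $\QG$ lacks the projective Beth property.

One might hope to recover interpolation by adding axioms, by removing the axiom of constant domains, or by changing the set of truth values. The main result of the paper, Theorem~\ref{thm:main}, shows that all such attempts fail: \emph{no intermediate predicate logic with propositional fragment $\LC$ has interpolation}. No axiomatizability or completeness assumption is made on the logic. The proof plays three implications against each other. In Section~\ref{sec:constant} we show that an interpolant for our first implication forces an induction principle. This principle makes a second implication provable, and an interpolant for it would define parity in finite linear orders. In Section~\ref{sec:expanding} we show that an interpolant for a third implication limits the growth of domains, which reduces the general case to that of constant domains. The third implication is itself a counterexample for the least predicate extension of $\LC$.

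In Section~\ref{sec:classification} we complete the proof and derive a predicate counterpart of Maksimova's classification above $\QG$: the only intermediate predicate logics containing $\QG$ that have interpolation are classical logic and the three-valued G\"odel logic. This settles the interpolation problem for all first-order G\"odel logics. Section~\ref{sec:coproducts} translates the main result into a statement about coproducts of G\"odel algebras.

Some ingredients are adapted from elsewhere. The parity argument is the usual proof that interpolation fails over finite structures (see, e.g., \cite{EF99}). Baaz, Preining, and Zach~\cite{BPZ07} used the order of the truth values to constrain classical structures in their non-axiomatizability results. Our third implication is modeled on the failure of interpolation in modal logics of linear frames, which is due to Maksimova (see~\cite{GM05}).

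\section{Preliminaries on predicate logics and their models}\label{sec:prelim}

In this section we fix our terminology and state the completeness theorems that we need. General references are~\cite{GSS09,BPZ07}.

Formulas are built from countably many predicate symbols of each arity by means of $\wedge,\vee,\to,\bot,\forall,\exists$. There is no equality and there are no function symbols. Predicate symbols of arity $0$ are called \emph{letters}. We abbreviate $\alpha\to\bot$ by $\neg\alpha$ and $\neg\bot$ by $\top$.

\begin{definition}
A \emph{logic} is a set of formulas that contains intuitionistic predicate logic $\QInt$ and is closed under modus ponens, generalization, and substitution of formulas (possibly with additional free variables) for predicate symbols. A logic is \emph{intermediate} if it is contained in classical predicate logic $\QCl$, and \emph{prelinear} if it contains $(p\to q)\vee(q\to p)$. Its \emph{propositional fragment} consists of its quantifier-free members in which only letters occur.
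\end{definition}

We denote by $\QLC$ the least prelinear logic, and by $\QCD$ the least logic containing the axiom of constant domains
\[
\mathrm{CD}\coloneqq \forall x(P(x)\vee q)\to(\forall xP(x)\vee q).
\]
The least logic containing both is \emph{first-order G\"odel logic} $\QG$.

\begin{definition}
Let $L$ be a logic and $\varphi,\psi$ sentences. An \emph{interpolant} for $\varphi\to\psi$ in $L$ is a sentence $\theta$ such that $\varphi\to\theta\in L$, $\theta\to\psi\in L$, and every predicate symbol of $\theta$ occurs in both $\varphi$ and $\psi$. We say that $L$ \emph{has interpolation} if every implication between sentences that belongs to $L$ has an interpolant in $L$.
\end{definition}

We use two kinds of models. Let $V$ be a complete chain with bounds $0<1$. It is a Heyting algebra in which $u\to v$ equals $1$ if $u\le v$ and equals $v$ otherwise. A \emph{$V$-model} consists of a nonempty domain $D$ and a map $D^n\to V$ for each $n$-ary predicate symbol. The value $\val{\chi(\bar a)}\in V$ of a formula at a tuple of $D$ is computed by reading $\forall$ as infimum and $\exists$ as supremum. A sentence is \emph{true} if its value is $1$.

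The formulas whose universal closures are true in all $V$-models form an intermediate logic $\Log(V)$ containing $\QG$. These logics, for $V$ a closed subset of $[0,1]$ containing $0$ and $1$, are the \emph{first-order G\"odel logics}. We write $\QG_n$ for the logic of the $n$-element chain, where $n\ge2$. Thus $\QG_2=\QCl$.

A formula is \emph{crisp} in a $V$-model if it only takes the values $0$ and $1$. A predicate $R$ is crisp iff $\Cr(R)\coloneqq\forall\bar x(R(\bar x)\vee\neg R(\bar x))$ is true. Formulas built from crisp predicates are evaluated classically. We will often use the abbreviation
\[
\alpha\prec\beta\coloneqq(\beta\to\alpha)\to\beta .
\]
Its value is $1$ if $\val\alpha<\val\beta$, and it is $\val\beta$ otherwise.

By a \emph{Kripke model} we mean an intuitionistic Kripke model whose worlds are linearly ordered and have a least element, the \emph{root}. The domains $D_w$ are nonempty and may grow with $w$. A sentence is \emph{true} in the model if it is forced at the root. Note that the sets of worlds forcing two sentences are always comparable under inclusion.

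\begin{theorem}\label{thm:completeness}
Let $\Gamma\cup\{\psi\}$ be a set of sentences.
\begin{enumerate}
\item $\psi$ is derivable from $\Gamma$ in $\QLC$ iff it is true in every Kripke model in which $\Gamma$ is true.
\item $\psi$ is derivable from $\Gamma$ in $\QG$ iff it is true in every $[0,1]$-model in which $\Gamma$ is true.
\end{enumerate}
\end{theorem}

For $\Gamma=\varnothing$, the first item is a theorem of Corsi~\cite{Cor92}. The general case follows from classical compactness, since Kripke models form a first-order class. The second item goes back to Horn~\cite{Hor69}; for the form stated here see~\cite{Tak87,BPZ07}.

A model of either kind is an \emph{$L$-model} if the universal closure of each member of $L$ is true in it. Since $L$ is closed under substitution, \emph{reinterpreting predicate symbols by formulas turns an $L$-model into an $L$-model}. We use this fact throughout. Applying Theorem~\ref{thm:completeness} and the deduction theorem to $\varphi$ together with the universal closures of the members of $L$, we obtain:

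\begin{corollary}\label{cor:models}
Let $L$ be a prelinear logic and $\varphi,\psi$ sentences with $\varphi\to\psi\notin L$. Then there is a Kripke $L$-model in which $\varphi$ is true and $\psi$ is not. If $\QG\subseteq L$, there is also a $[0,1]$-valued $L$-model with this property.
\end{corollary}

\section{Failure of interpolation in first-order G\"odel logic}\label{sec:counter}

In this section we construct the counterexample for $\QG$. We begin with two formulas that make opposite assertions about the values of a unary predicate $P$ lying below a given value.

\begin{definition}
For formulas $\gamma,\sigma$ in which $x$ is not free, let
\begin{align*}
\Tight(\gamma,Q)&\coloneqq \Cr(Q)\wedge\forall x\big(Q(x)\to(P(x)\prec\gamma)\big)\wedge\big(\gamma\to\exists x(Q(x)\wedge P(x))\big),\\
\Gap(\gamma,\sigma)&\coloneqq(\sigma\prec\gamma)\wedge\forall x\big((P(x)\prec\gamma)\to(\gamma\vee(P(x)\to\sigma))\big).
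\end{align*}
\end{definition}

Suppose that $\val\gamma<1$. The first formula says that $Q$ selects values of $P$ that are smaller than $\val\gamma$ and have $\val\gamma$ as their supremum. The second says that all values of $P$ smaller than $\val\gamma$ are bounded by $\val\sigma<\val\gamma$.

\begin{lemma}\label{lem:clash}
$\Tight(\gamma,Q)\wedge\Gap(\gamma,\sigma)\to\gamma$ belongs to $\QCD$.
\end{lemma}

\begin{proof}
Assume the antecedent and consider any $x$. If $Q(x)$, then $P(x)\prec\gamma$, and hence $\gamma\vee(P(x)\to\sigma)$. If $\neg Q(x)$, then $Q(x)\wedge P(x)\to\sigma$. So $\Cr(Q)$ yields
\[
\forall x\big(\gamma\vee(Q(x)\wedge P(x)\to\sigma)\big).
\]
By $\mathrm{CD}$, we have $\gamma$ or $\exists x(Q(x)\wedge P(x))\to\sigma$. In the second case, the last conjunct of $\Tight(\gamma,Q)$ gives $\gamma\to\sigma$, and then $\sigma\prec\gamma$ gives $\gamma$.
\end{proof}

Let $s$ be a letter and set
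\[
\varphi_0\coloneqq\Tight(\exists xP(x),Q),\qquad \psi_0\coloneqq\Gap(\exists xP(x),s)\to\exists xP(x).
\]
By Lemma~\ref{lem:clash}, $\varphi_0\to\psi_0\in\QCD$. The only symbol common to the two sides is $P$. Our next goal is to find models that cannot be distinguished by sentences in $P$.

We write $\equiv$ for classical elementary equivalence of linear orders. Recall that ordered sums preserve $\equiv$. Recall also that $X\equiv\omega$ iff $X$ has a least element, every element has an immediate successor, and every element but the least has an immediate predecessor (see, e.g., \cite{Ros82}).

\begin{definition}
A $V$-model is a \emph{ladder} if the set $X$ of values of $P$ satisfies $X\equiv\omega+1$, $\min X=0$, and $\max X<1$. The \emph{standard ladder} has $V=\omega+2$, domain $\omega+1$, and $\val{P(a)}=a$.
\end{definition}

\begin{lemma}\label{lem:ladder}
The same sentences in the language $\{P\}$ are true in all ladders.
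\end{lemma}

\begin{proof}
We first show that in the standard ladder each set $\{\val{\chi(b,\bar a)}\mid b\le\omega\}$ has a least and a greatest element. The former exists because $V$ is well ordered. The latter exists if $\val{\chi(\omega,\bar a)}\ge\omega$, because only two values are $\ge\omega$.

Suppose that $\val{\chi(\omega,\bar a)}=k<\omega$. Let $h\colon V\to V$ fix the values $\le k$ and send the others to the top. Then $h$ preserves the Heyting operations and all infima and suprema. Hence $h(\val{\chi(b,\bar a)})$ is the value of $\chi(b,\bar a)$ in the model obtained by composing $P$ with $h$. In that model $P$ has the same value at all $b>k$. Since there is no equality, all these elements satisfy the same formulas to the same degree. So for $b>k$ we have $h(\val{\chi(b,\bar a)})=k$, that is, $\val{\chi(b,\bar a)}=k$. Thus the set in question is finite.

Now consider an arbitrary ladder. Identifying elements at which $P$ has the same value, we may assume that its domain is $X$ and that $\val{P(a)}=a$. Let $X^+=X\cup\{1\}$, so that $X^+\equiv\omega+2$.

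To each formula $\chi(\bar x)$ in $P$ we associate a classical formula $\chi^\sharp(\bar x,v)$ in the language of order. It transcribes the recursive definition of ``$v$ is the value of $\chi(\bar x)$'', with individuals ranging over the non-top elements and with $\forall$ and $\exists$ read as \emph{minimum} and \emph{maximum}. By the first part of the proof, each $\chi^\sharp$ defines in $\omega+2$ a total function on tuples of non-top elements. This is a first-order statement, so it also holds in $X^+$. Since $X^+$ is a Heyting subalgebra of $V$, and minima and maxima in $X^+$ are infima and suprema in $V$, induction on $\chi$ shows that this function is $\bar a\mapsto\val{\chi(\bar a)}$.

Therefore a sentence $\theta$ is true in the ladder iff $\theta^\sharp$ holds of the top of $X^+$. This does not depend on the ladder, because $X^+\equiv\omega+2$.
\end{proof}

We state the consequence of this lemma in a form that we can use again in the next section.

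\begin{proposition}\label{prop:nocut}
Suppose that $\varphi_0\to\psi_0$ has an interpolant in a logic $L$. Then there is no $V$-valued $L$-model with formulas $J(x)$, $R(x)$ and a sentence $\varepsilon$ such that:
\begin{enumerate}
\item $J$ is crisp and takes the value $0$ at some element;
\item the set $Y=\{\val{R(a)}\mid\val{J(a)}=1\}$ satisfies $Y\equiv\omega$ and $\min Y=0$;
\item $\sup Y<\val\varepsilon<1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\theta$ be the interpolant and suppose that such a model exists. Let $\delta\coloneqq\exists x(J(x)\wedge R(x))$, so that $\val\delta=\sup Y$. We reinterpret the symbols in two ways:
\begin{align*}
\M&:\quad P(x)\coloneqq(J(x)\wedge R(x))\vee(\neg J(x)\wedge\delta), & Q(x)&\coloneqq J(x);\\
\N&:\quad P(x)\coloneqq(J(x)\wedge R(x))\vee(\neg J(x)\wedge\varepsilon), & s&\coloneqq\delta.
\end{align*}
Both $\M$ and $\N$ are $L$-models. Both are ladders, because $Y$ has no greatest element and the sets of values of $P$ are $Y\cup\{\val\delta\}$ and $Y\cup\{\val\varepsilon\}$.

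In $\M$ the value of $\exists xP(x)$ is $\val\delta$, and $Q$ selects the values in $Y$. So $\varphi_0$ is true in $\M$, and hence so is $\theta$. By Lemma~\ref{lem:ladder}, $\theta$ is true in $\N$, and hence so is $\psi_0$.

In $\N$ the value of $\exists xP(x)$ is $\val\varepsilon$. The formula $s\prec\exists xP(x)$ is true by (3). If $J(a)$ has value $1$, then $P(a)\to s$ is true. Otherwise, $P(a)\prec\exists xP(x)$ has the same value as $\exists xP(x)$. Thus $\Gap(\exists xP(x),s)$ is true in $\N$, and so $\psi_0$ has value $\val\varepsilon<1$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:QG}
If $\QCD\subseteq L\subseteq\Log(\omega+3)$, then $\varphi_0\to\psi_0$ belongs to $L$ and has no interpolant in $L$. In particular, first-order G\"odel logic does not have interpolation.
\end{theorem}

\begin{proof}
Every $(\omega+3)$-valued model is an $L$-model. Take the domain $\omega+1$, let $J$ hold exactly at the finite ordinals, and set $\val{R(a)}=a$ and $\val\varepsilon=\omega+1$. Then apply Lemma~\ref{lem:clash} and Proposition~\ref{prop:nocut}.
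\end{proof}

\begin{remark}
Taking $L=\QCD$ gives a new proof of the theorem of~\cite{MOU13}. The paper~\cite{TPK24} also treats the expansion of $\QG$ by the projection $\Delta$, which sends $1$ to $1$ and all other values to $0$. Our counterexample has no bearing on that logic, since with $\Delta$ one can define the supremum of the values of $P$ below a given value.
\end{remark}

We end the section with a stronger failure. The \emph{projective Beth property} for a logic $L$ requires the following of every sentence $\Sigma(\bar P,\bar Q,z)$, where $z$ is a letter. If
\[
\Sigma(\bar P,\bar Q,z)\wedge\Sigma(\bar P,\bar Q',z')\to(z\leftrightarrow z')\in L,
\]
then $\Sigma(\bar P,\bar Q,z)\to(z\leftrightarrow\theta)\in L$ for some sentence $\theta$ in the symbols $\bar P$.

\begin{theorem}
If $\QCD\subseteq L\subseteq\QG$, then $L$ does not have the projective Beth property.
\end{theorem}

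\begin{proof}
With $Q$ binary and $S$ unary, let $\Sigma$ be the conjunction of $\neg\forall yP(y)$, $z\vee\neg z$, and
\[
z\to\forall y\,\Tight(P(y),Q(\cdot,y)),\qquad\neg z\to\forall y\,\Gap(P(y),S(y)).
\]
By Lemma~\ref{lem:clash}, the consequents of these two implications together imply $\forall yP(y)$. So two copies of $\Sigma$ that share only $P$ imply $z\leftrightarrow z'$ in $\QCD$.

Let $D=\mathbb Q\cap(0,1]=\{r_1,r_2,\dots\}$ and define $f\colon[0,1]\to[0,1]$ by $f(v)=\sum_{r_n\le v}2^{-n}$. Then $f$ is strictly increasing and right continuous, it fixes $0$ and $1$, and its left limit $f(b^-)$ is smaller than $f(b)$ for each $b\in D$. We define two $[0,1]$-models on $D$.
\begin{itemize}
\item In $\M$, let $\val{P(a)}=a$ and $\val z=1$, and let $Q$ be the crisp relation $<$.
\item In $\N$, let $\val{P(a)}=f(a)$, $\val z=0$, and $\val{S(b)}=f(b^-)$.
\end{itemize}
Then $\Sigma$ is true in both models. It therefore suffices to show that $\val{\chi(\bar a)}_\N=f(\val{\chi(\bar a)}_\M)$ for every formula $\chi$ in $P$. Since $f$ preserves the Heyting operations and infima, this follows by induction once we know that every set $\{\val{\chi(b,\bar a)}_\M\mid b\in D\}$ has a greatest element.

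Evaluation in $\M$ of formulas in $P$ commutes with the increasing bijections of $[0,1]$ that map $D$ onto itself. Hence the value of a formula is $0$, $1$, or one of its arguments. Moreover, if $u<u'$ are consecutive members of $\{0,1,\bar a\}$, then $b\mapsto\val{\chi(b,\bar a)}_\M$ is constant or the identity on $D\cap(u,u')$. It remains to prove that $\val{\chi(u',\bar a)}_\M\ge u'$ in the second case.

Let $w\in(u,u')$ be irrational, and let $h$ fix the values below $w$ and send the others to $1$. Then $h$ preserves the Heyting operations and all infima and suprema different from $w$. As all values in $\M$ are rational, $h$ commutes with evaluation. In the model obtained by composing $P$ with $h$, the elements above $w$ are indistinguishable. Choosing $b\in D\cap(w,u')$, we get $h(\val{\chi(u',\bar a)}_\M)=h(b)=1$. So $\val{\chi(u',\bar a)}_\M\ge w$, and we conclude by letting $w$ tend to $u'$.
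\end{proof}

\section{Logics with constant domains}\label{sec:constant}

The implication $\varphi_0\to\psi_0$ does acquire an interpolant in some extensions of $\QG$, for instance when all suprema are attained. In this section we show that this always comes at the price of another counterexample. The reason is that Proposition~\ref{prop:nocut} acts as an induction principle for crisp discrete orders that can be embedded into the truth values.

Let $\sqsubseteq$ be a binary symbol, $E,O,R$ unary symbols, and $e$ a letter. We write $x\sqsubset y$ for $\neg(y\sqsubseteq x)$. Fix equality-free sentences with the following classical meanings.
\begin{itemize}
\item $\Ord$: the relation $\sqsubseteq$ is a total preorder. Its quotient has a first and a last class, each class but the last has an immediate successor, and each class but the first has an immediate predecessor.
\item $\Alt(E)$: the set $E$ is a union of classes, contains the first class, and contains exactly one of any two consecutive classes.
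\item $\Last(E)$: the set $E$ contains the last class.
\end{itemize}
Define
\begin{align*}
\varphi_1\coloneqq{}&\Cr(\sqsubseteq)\wedge\Cr(E)\wedge\Ord\wedge\Alt(E)\wedge\neg\Last(E),\\
\rho\coloneqq{}&\Cr(\sqsubseteq)\wedge\Cr(O)\wedge\Ord\wedge\Alt(O)\wedge\Last(O)\\
&\wedge\neg\forall xR(x)\wedge\forall x(R(x)\to e)\\
&\wedge\forall x\forall y\big(x\sqsubseteq y\to(R(x)\to R(y))\big)\wedge\forall x\forall y\big(x\sqsubset y\to(R(x)\prec R(y))\big),
\end{align*}
and let $\psi_1\coloneqq\rho\to e$. The only symbol common to $\varphi_1$ and $\psi_1$ is $\sqsubseteq$.

\begin{lemma}\label{lem:parityvalid}
If $\QG\subseteq L$ and $\varphi_0\to\psi_0$ has an interpolant in $L$, then $\varphi_1\to\psi_1\in L$.
\end{lemma}

\begin{proof}
Suppose not. By Corollary~\ref{cor:models}, there is a $[0,1]$-valued $L$-model in which $\varphi_1\wedge\rho$ is true and $\val e<1$. The predicates $\sqsubseteq,E,O$ are crisp, so $\Ord$, $\Alt$, and $\Last$ have their classical meanings. All values of $R$ are at most $\val e<1$. Hence $R$ induces a strictly increasing map from the classes of $\sqsubseteq$ to $[0,1]$, and it sends the first class to $0$.

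Consider the crisp formula
\[
J(x)\coloneqq\forall y\big(y\sqsubseteq x\to(E(y)\leftrightarrow O(y))\big).
\]
It defines an initial segment that contains the first class and omits the last. Since both $E$ and $O$ alternate, this segment is closed under successors. So the set $Y$ of values of $R$ on it satisfies $Y\equiv\omega$ and $\min Y=0$.

Let $b$ belong to the last class and $a$ to its immediate predecessor. Then $a$ is not in the segment, and so
\[
\sup Y\le\val{R(a)}<\val{R(b)}\le\val e<1.
\]
This contradicts Proposition~\ref{prop:nocut} with $\varepsilon=e$.
\end{proof}

\begin{theorem}\label{thm:constant}
If $\QG\subseteq L\subseteq\bigcap_n\QG_n$, then $L$ does not have interpolation.
\end{theorem}

\begin{proof}
Suppose that it does. Then $\varphi_1\to\psi_1\in L$ by Lemmas~\ref{lem:clash} and~\ref{lem:parityvalid}. Let $\theta$ be an interpolant, so that $\theta$ is a sentence in $\sqsubseteq$.

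A finite linear order of even size expands to a two-valued model of $\varphi_1$. So it satisfies $\theta$ classically.

Now consider the order $\{0,\dots,2m\}$, with truth values in the chain $\{0,\dots,2m+1\}$. Let $O$ be the crisp set of even numbers, $\val{R(i)}=i$, and $\val e=2m$. This is an $L$-model in which $\rho$ is true and $e$ is not. So $\theta$ is not true in it. As $\sqsubseteq$ is crisp, $\theta$ fails classically in this order.

Thus $\theta$ defines the orders of even size among the finite linear orders. This is impossible, because any two linear orders with at least $2^k$ elements, if finite, satisfy the same sentences of quantifier rank $k$ (see, e.g., \cite{EF99}).
\end{proof}

\section{Logics with expanding domains}\label{sec:expanding}

Our goal in this section is to remove the axiom $\mathrm{CD}$ from the hypotheses of Theorem~\ref{thm:constant}. When domains grow, the property that a world has an element at which a given predicate fails may hold, cease to hold, and hold again. This leads to a different obstruction. Let $A,B$ be unary symbols and $c,s,t$ letters, and set
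\begin{align*}
\varphi_2&\coloneqq(t\to c)\wedge\forall x(A(x)\vee t)\wedge\big(\forall x(B(x)\vee t)\to t\big),\\
\psi_2&\coloneqq\Big((s\to c)\wedge\forall x(B(x)\vee s)\wedge\big(\forall x(A(x)\vee s)\to s\big)\Big)\to c.
\end{align*}
When $c$ fails, $\varphi_2$ says that $B$ fails somewhere before $A$ does, and the antecedent of $\psi_2$ says the opposite.

\begin{lemma}\label{lem:third}
$\varphi_2\to\psi_2\in\QLC$.
\end{lemma}

\begin{proof}
Assume $\varphi_2$ and the antecedent of $\psi_2$. If $t\to s$, then $\forall x(A(x)\vee s)$, which gives $s$ and hence $c$. If $s\to t$, then $\forall x(B(x)\vee t)$, which gives $t$ and hence $c$. We conclude by prelinearity.
\end{proof}

\begin{definition}
A \emph{tower of height $K\ge1$} in a Kripke model consists of a sentence $\beta_0$ that is not true and formulas $F_1(x),\dots,F_K(x)$ such that, writing $\beta_i\coloneqq\forall xF_i(x)$, the sentences
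\[
\forall x(F_i(x)\vee\beta_{i-1}),\qquad\beta_i\to\beta_{i-1}\qquad(1\le i\le K),\qquad\text{and}\qquad\neg\neg\beta_K
\]
are true. The \emph{$i$-th block} $I_i$ is the set of worlds that force $\beta_{i-1}$ but not $\beta_i$.
\end{definition}

The blocks are consecutive intervals $I_1<\dots<I_K$. If $a\in D_w$ and $w$ does not force $F_i(a)$, then $w\in I_i$. Since $\beta_i$ is not true, such $w$ and $a$ exist. So every block is nonempty.

\begin{proposition}\label{prop:bounded}
If $\varphi_2\to\psi_2$ has an interpolant in a logic $L$, then the heights of the towers in Kripke $L$-models are bounded.
\end{proposition}

\begin{proof}
Let $\theta$ be an interpolant. It is a sentence in $A,B,c$, say with $m$ subformulas. Suppose that some $L$-model has a tower of height at least $2(m+2)$. For $1\le j\le m+2$, let $\M_j$ be the $L$-model obtained by setting $c\coloneqq\beta_0$, $s\coloneqq t\coloneqq\beta_{2j}$, and
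\[
A(x)\coloneqq\bigwedge_{\substack{j\le i\le m+2\\ i\text{ even}}}F_{2i}(x),\qquad B(x)\coloneqq\bigwedge_{\substack{j\le i\le m+2\\ i\text{ odd}}}F_{2i}(x).
\]

Let $j$ be odd. Then $\varphi_2$ is true in $\M_j$. Indeed, its first conjunct is clear. Its second holds because $\beta_{2i-1}$ implies $\beta_{2j}$ for $i>j$. Its third holds because both $B(x)$ and $t$ imply $F_{2j}(x)$. For even $j$, the same argument shows that the antecedent of $\psi_2$ is true in $\M_j$, while $c$ is not. Therefore,
\begin{equation}\label{eq:alternate}
\theta\text{ is true in }\M_j\quad\text{iff}\quad j\text{ is odd}.
\end{equation}

Let $U_0$ be the set of worlds that do not force $c$, and let $U_j=I_1\cup\dots\cup I_{2j-1}$. These are nonempty intervals, and $U_j$ immediately follows $U_0$. At a world $w\in U_0\cup U_j$ of $\M_j$, all elements of $D_w$ satisfy both $A$ and $B$. So from $w$ on they are indistinguishable by formulas in $A,B,c$. Fix an element $d$ in the domain of the root. For a subformula $\chi$ of $\theta$, let $\chi^\circ$ be the result of replacing all its free variables by $d$.

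We claim that in $\M_j$ forcing of $\chi^\circ$ is constant on $U$, for $U=U_0$ and for $U=U_j$. We argue by induction on $\chi$. The cases of atomic formulas, $\bot$, $\wedge$, and $\vee$ are clear. At worlds of $U$, the sentence $(\exists x\chi)^\circ$ is equivalent to $\chi^\circ$.

For the remaining cases, let $w\le w'$ be in $U$. Then $w$ forces $(\chi_1\to\chi_2)^\circ$ iff $w'$ does and every world in $[w,w')$ that forces $\chi_1^\circ$ also forces $\chi_2^\circ$. By the induction hypothesis, the second condition follows from the first. Similarly, $w$ forces $(\forall x\chi)^\circ$ iff $w'$ does and every world in $[w,w')$ forces $\chi^\circ$, and again the second condition follows from the first. This proves the claim.

Let $T_j$ be the set of subformulas $\chi$ of $\theta$ such that $\chi^\circ$ is forced on $U_j$ in $\M_j$. Then $T_j$ determines which $\chi^\circ$ are forced on $U_0$, by a recursion that does not depend on $j$. In fact, on $U_0$:
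\begin{itemize}
\item $A(d)$ and $B(d)$ are forced, and $c$ is not;
\item $\wedge$ and $\vee$ are evaluated classically, and $(\exists x\chi)^\circ$ is forced iff $\chi^\circ$ is;
\item $(\chi_1\to\chi_2)^\circ$ is forced iff $\chi_1\to\chi_2\in T_j$ and either $\chi_1^\circ$ is not forced or $\chi_2^\circ$ is;
\item $(\forall x\chi)^\circ$ is forced iff $\forall x\chi\in T_j$ and $\chi^\circ$ is forced.
\end{itemize}
Thus \eqref{eq:alternate} yields $T_j\ne T_{j+1}$ for $j\le m+1$.

On the other hand, pick $w\in I_{2j+1}\subseteq U_{j+1}$. From $w$ on, the models $\M_j$ and $\M_{j+1}$ agree on $A,B,c$. If $\chi\in T_j$, then $w$ forces $\chi^\circ$ in $\M_j$ by persistence, and so $\chi\in T_{j+1}$. We obtain a strictly increasing chain $T_1\subsetneq\dots\subsetneq T_{m+2}$ of subsets of an $m$-element set, which is a contradiction.
\end{proof}

\begin{corollary}\label{cor:QLC}
The implication $\varphi_2\to\psi_2$ belongs to $\QLC$ and has no interpolant in $\QLC$.
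\end{corollary}

\begin{proof}
Take the worlds $0<\dots<K+1$ with domains $D_w=\{0,\dots,w\}$. Let the letter $\beta_0$ fail only at the world $0$, and let $F_i(a)$ fail at $w$ only if $a=w=i$. This is a tower of height $K$. Now apply Lemma~\ref{lem:third} and Proposition~\ref{prop:bounded}.
\end{proof}

On the other hand, interpolation allows us to stack towers.

\begin{lemma}\label{lem:stack}
Let $L$ be a prelinear logic with interpolation. If some Kripke $L$-model has a tower of height $1$, then Kripke $L$-models have towers of all heights.
\end{lemma}

\begin{proof}
Suppose that some $L$-model has a tower of height $K$. Take distinct letters $b,z$ and unary symbols $F_1,\dots,F_K,F$. Let $\alpha$ be the conjunction of $z\leftrightarrow\forall xF_K(x)$ and of the sentences required to be true in the definition of a tower, with $\beta_0=b$. Let
\[
\alpha'\coloneqq\forall x(F(x)\vee z)\wedge(\forall xF(x)\to z)\wedge\neg\neg\forall xF(x).
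\]
Reinterpreting symbols, we obtain an $L$-model $\M$ in which $\alpha$ is true and $b$ is not. From the tower of height $1$, we obtain an $L$-model $\M'$ in which $\alpha'$ is true and $z$ is not.

In both models $\neg\neg z$ is true and $z$ is not. So in both, the set of worlds forcing $z$ is the middle element of a three-element Heyting algebra of upsets. A sentence containing no symbol other than $z$ is equivalent to a propositional formula in $z$. Hence it is true in $\M$ iff it is true in $\M'$.

It follows that $\alpha'\to(\alpha\to b)$ has no interpolant in $L$, and so it does not belong to $L$. By Corollary~\ref{cor:models}, there is a Kripke $L$-model in which $\alpha\wedge\alpha'$ is true and $b$ is not. In it, $b,F_1,\dots,F_K,F$ form a tower of height $K+1$.
\end{proof}

Because of the condition $\neg\neg\beta_K$, the absence of towers does not yield $\mathrm{CD}$ itself. It yields $\mathrm{CD}$ in a logic derived from $L$ by Friedman's translation~\cite{Fri78}. For a letter $z$ not occurring in $\chi$, let $\chi^z$ be obtained from $\chi$ by replacing $\bot$ with $z$ and every other atomic formula $\pi$ with $\pi\vee z$. Recall that $z\to\chi^z\in\QInt$, and that $\chi\in\QInt$ implies $\chi^z\in\QInt$. Define
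\[
L^+\coloneqq\{\chi\mid\neg\neg z\to\chi^z\in L\}.
\]
This does not depend on the choice of $z$, since $L$ is closed under substitution.

\begin{lemma}\label{lem:plus}
Let $L\subseteq\bigcap_n\QG_n$ be a prelinear logic with interpolation. Then $L^+$ is a logic with interpolation and $\QG\subseteq L^+\subseteq\bigcap_n\QG_n$.
\end{lemma}

\begin{proof}
Clearly, $L^+$ contains $\QInt$ and $(p\to q)\vee(q\to p)$, and it is closed under modus ponens and generalization. It is closed under substitution because $(\chi[\alpha/P])^z$ is equivalent to $\chi^z[\alpha^z/P]$. If $\chi$ is refuted in the $n$-element chain, add a new bottom element and interpret $z$ as the old one. This refutes $\neg\neg z\to\chi^z$ in the $(n+1)$-element chain. Hence $L^+\subseteq\bigcap_n\QG_n$.

To prove interpolation, let $\varphi\to\psi\in L^+$ and let $\theta$ be an interpolant in $L$ for $(\neg\neg z\wedge\varphi^z)\to\psi^z$. Substitute $P(\bar x)\vee z$ for every symbol $P\neq z$. This leaves $\varphi^z$ and $\psi^z$ unchanged up to equivalence, and it turns $\theta$ into another interpolant $\theta'$.

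By induction on formulas, under the assumption $\neg\neg z$ the sentence $\theta'$ is equivalent either to $\bot$ or to $\eta^z$, where $\eta$ only contains symbols common to $\varphi$ and $\psi$. For the induction step, note that $\neg\neg z$ makes $\eta^z\to\bot$ equivalent to $\bot$, and that $\bot\to\alpha$ is equivalent to $\top^z$. If $\theta'$ were equivalent to $\bot$, then $\neg(\neg\neg z\wedge\varphi^z)\in L$, and substituting $\top$ for $z$ would give $\bot\in L$. So the second alternative holds, and $\eta$ is an interpolant for $\varphi\to\psi$ in $L^+$.

It remains to show that $\mathrm{CD}\in L^+$. Suppose not, and set $F_1(x)\coloneqq P(x)\vee z$ and $\beta_0\coloneqq q\vee z$. By Corollary~\ref{cor:models}, there is a Kripke $L$-model in which $\neg\neg z$ and $\forall x(F_1(x)\vee\beta_0)$ are true, while $\beta_0$ and $\beta_1=\forall xF_1(x)$ are not. Then $\neg\neg\beta_1$ is true. Also, $\beta_0\to\beta_1$ is not true, since it would give $\beta_1$. So $\beta_1\to\beta_0$ is true, and we have a tower of height $1$.

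By Lemma~\ref{lem:stack}, there are towers of all heights in $L$-models. This contradicts Lemma~\ref{lem:third} and Proposition~\ref{prop:bounded}.
\end{proof}

Applying Theorem~\ref{thm:constant} to $L^+$, we obtain:

\begin{theorem}\label{thm:expanding}
If $\QLC\subseteq L\subseteq\bigcap_n\QG_n$, then $L$ does not have interpolation.
\end{theorem}

\section{Prelinear logics with interpolation}\label{sec:classification}

In this section we prove the main results of the paper. An intermediate logic with propositional fragment $\LC$ need not be valid on the finite chains, but we show that it must be if it has interpolation. For $n\ge2$, let
\[
\lambda_n\coloneqq\bigvee_{i=0}^{n-2}(z_{i+1}\to z_i),
\]
where $z_0=\bot$, $z_{n-1}=\top$, and $z_1,\dots,z_{n-2}$ are distinct letters. In a chain, $\lambda_n$ fails exactly when $\val{z_0}<\dots<\val{z_{n-1}}$.

\begin{lemma}\label{lem:finitechains}
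Let $L$ be a prelinear intermediate logic with interpolation. If $\lambda_n\notin L$, then $L\subseteq\QG_n$.
\end{lemma}

\begin{proof}
Let $\chi$ be a sentence refuted by a model with values in $\{0,\dots,n-1\}$. We must show that $\chi\notin L$. We first describe the refutation by a classical sentence $\varphi$.

For each symbol $R$ of $\chi$ and $1\le i<n$, take a new symbol $R_i$ of the same arity, and write $[R(\bar x)]_i$ for $R_i(\bar x)$. For every other subformula $\alpha$ of $\chi$, let $[\alpha]_i$ be a new symbol applied to the free variables of $\alpha$. We think of $[\alpha]_i$ as saying that $\val\alpha\ge i$. Let $\varphi$ be the conjunction of $\neg[\chi]_{n-1}$ and of the universal closures of the following formulas, for all relevant subformulas and indices:
\begin{enumerate}
\item $[\alpha]_i\vee\neg[\alpha]_i$ and $[\alpha]_{i+1}\to[\alpha]_i$;
\item $\neg[\bot]_i$, and Boolean combinations of these atoms that express the truth tables of $\wedge,\vee,\to$ in the $n$-element chain;
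\item $[\exists x\alpha]_i\leftrightarrow\exists x[\alpha]_i$, \ $[\forall x\alpha]_i\to\forall x[\alpha]_i$, and $\neg[\forall x\alpha]_i\to\exists x\neg[\alpha]_i$.
\end{enumerate}

The refuting model gives a classical model of $\varphi$. As $L$ is intermediate, $\neg\varphi\notin L$. Since $\varphi$ and $\lambda_n$ share no symbol, an interpolant for $\varphi\to\lambda_n$ would be equivalent to $\bot$ or $\top$, and both are excluded. Hence $\varphi\to\lambda_n\notin L$, and there is a Kripke $L$-model in which $\varphi$ is true and $\lambda_n$ is not. Let $W$ be its set of worlds and $Z_i$ the set of worlds forcing $z_i$. Then
\[
\varnothing=Z_0\subsetneq Z_1\subsetneq\dots\subsetneq Z_{n-1}=W.
\]

For a tuple $\bar a$ of $D_w$, let $k(\alpha,\bar a)$ be the largest $i$ such that $w$ forces $[\alpha]_i$ at $\bar a$, or $0$ if there is none. By (1), this number does not depend on $w$. By (2), $k$ respects the connectives. By (3), in \emph{every} domain $D_w$ containing $\bar a$, the numbers $k(\exists x\alpha,\bar a)$ and $k(\forall x\alpha,\bar a)$ are the maximum and the minimum of $k(\alpha,b\bar a)$ over $b\in D_w$.

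Let $\alpha^*$ be the result of substituting $\bigvee_{i=1}^{n-1}(R_i(\bar x)\wedge z_i)$ for each symbol $R(\bar x)$ in $\alpha$. The sets $Z_i$ form a Heyting subalgebra of the upsets of $W$, isomorphic to the $n$-element chain. So induction on $\alpha$ shows that a world $w$ forces $\alpha^*(\bar a)$ iff $w\in Z_{k(\alpha,\bar a)}$. Since $k(\chi)<n-1$, the root does not force $\chi^*$. Thus $\chi^*\notin L$, and hence $\chi\notin L$.
\end{proof}

\begin{theorem}\label{thm:main}
No intermediate predicate logic with propositional fragment $\LC$ has interpolation. Consequently, the propositional fragment of a prelinear intermediate logic with interpolation is the logic of the two-element chain or of the three-element chain.
\end{theorem}

\begin{proof}
Suppose that $L$ is intermediate, has propositional fragment $\LC$, and has interpolation. No $\lambda_n$ belongs to $\LC$, so $L\subseteq\bigcap_n\QG_n$ by Lemma~\ref{lem:finitechains}. This contradicts Theorem~\ref{thm:expanding}.

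For the second assertion, note that a sentence whose only symbols are letters is equivalent to a propositional formula. So interpolation passes from a logic to its propositional fragment. By~\cite{Mak77}, the consistent extensions of $\LC$ with interpolation are $\LC$ and the logics of the two-element and three-element chains.
\end{proof}

\begin{remark}
The assumption that the logic is intermediate cannot be dropped. Adding $\exists xP(x)\to\forall xP(x)$ to $\QG$ makes all quantifiers vacuous, and the resulting logic inherits interpolation from $\LC$.
\end{remark}

To complete the classification above $\QG$, we need the following known fact (see, e.g., \cite{BL20} for interpolation in finite-valued logics). We include a short proof.

\begin{proposition}\label{prop:three}
$\QG_3$ has interpolation.
\end{proposition}

\begin{proof}
Encode a model with values in $\{0,\frac12,1\}$ by the classical structure with relations $R_1\supseteq R_2$, which say that $\val R\ge\frac12$ and $\val R=1$. Truth of a sentence is then a classical first-order condition. Let $\varphi\to\psi\in\QG_3$. Craig's theorem gives an equality-free classical sentence $\eta$, in the relations $R_1,R_2$ for the common symbols $R$, such that in every model truth of $\varphi$ implies $\eta$, and $\eta$ implies truth of $\psi$.

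Let $\varepsilon$ be the conjunction of the sentences $\Cr(R)$ for the common symbols $R$, so that $\val\varepsilon\in\{\frac12,1\}$. Obtain $\eta'$ from $\eta$ by replacing both $R_1$ and $R_2$ with $\neg\neg R$. Obtain $\eta''$ from $\eta$ by replacing $R_1$, $R_2$, and $\bot$ with $\neg\neg R\vee\varepsilon$, $R\vee\varepsilon$, and $\varepsilon$. If $\val\varepsilon=\frac12$, then $\eta''$ is true iff $\eta$ holds. If $\val\varepsilon=1$, then $\eta''$ is true, and $\eta'$ is true iff $\eta$ holds. So truth of $\theta\coloneqq\eta'\wedge\eta''$ implies $\eta$, and hence truth of $\psi$.

Conversely, let $\varphi$ be true. Then $\eta$ holds, so $\eta''$ is true. Collapsing $\frac12$ to $1$ commutes with evaluation. Hence $\varphi$ is true in the collapsed model, and $\eta$ holds there. This means that $\eta'$ is true. Thus $\theta$ is true.

Finally, if truth of $\alpha$ implies truth of $\beta$ in all three-valued models, then $\alpha\to\beta\in\QG_3$, because a model with $\val\alpha=\frac12$ and $\val\beta=0$ can be collapsed. Therefore $\theta$ is an interpolant.
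\end{proof}

\begin{theorem}\label{thm:classification}
An intermediate predicate logic containing $\QG$ has interpolation iff it is $\QCl$ or $\QG_3$.
\end{theorem}

\begin{proof}
These two logics have interpolation by Craig's theorem and Proposition~\ref{prop:three}. Conversely, let $L\supseteq\QG$ be intermediate with interpolation. By Theorem~\ref{thm:main}, there is $n\in\{2,3\}$ such that $\lambda_n\notin L$ and $\lambda_{n+1}\in L$. Lemma~\ref{lem:finitechains} gives $L\subseteq\QG_n$.

All substitution instances of $\lambda_{n+1}$ belong to $L$. So in a $[0,1]$-valued $L$-model at most $n$ values are taken by formulas, and every member of $\QG_n$ holds there. Hence $\QG_n\subseteq L$ by Corollary~\ref{cor:models}.
\end{proof}

\begin{corollary}
Let $\mathcal K$ be a nonempty class of nontrivial complete chains. Then $\bigcap_{V\in\mathcal K}\Log(V)$ has interpolation iff every member of $\mathcal K$ has at most three elements. In particular, the only first-order G\"odel logics with interpolation are $\QG_2$ and $\QG_3$.
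\end{corollary}

\begin{proof}
This logic is intermediate and contains $\QG$. If some member of $\mathcal K$ has at least four elements, the logic omits $\lambda_4$, and so it is neither $\QG_2$ nor $\QG_3$. Otherwise it is one of the two. Now apply Theorem~\ref{thm:classification}.
\end{proof}

\begin{remark}
We have not determined which logics with three-valued propositional fragment and without $\mathrm{CD}$ have interpolation. By Theorem~\ref{thm:main}, and since a logic containing $p\vee\neg p$ contains $\QCl$, this is the only case left among the prelinear intermediate logics.
\end{remark}

\section{Comparison with coproducts of G\"odel algebras}\label{sec:coproducts}

In this final section we explain where the propositional proof of interpolation breaks down. That proof rests on the superamalgamation property of G\"odel algebras~\cite{Mak77}. It says that, given embeddings $G_0\to G_1$ and $G_0\to G_2$, there are embeddings $h_i\colon G_i\to H$ into a G\"odel algebra that agree on $G_0$ and are such that $h_1(a)\le h_2(b)$ implies $a\le c\le b$ for some $c\in G_0$.

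For a prelinear logic $L$ and a set $\Sigma$ of predicate symbols, let $G_L(\Sigma)$ be the G\"odel algebra of sentences in $\Sigma$ modulo equivalence in $L$. Given $\Sigma_1$ and $\Sigma_2$, put $\Sigma_0=\Sigma_1\cap\Sigma_2$ and $G_i=G_L(\Sigma_i)$. The inclusions induce a homomorphism
\[
\kappa\colon G_1\sqcup_{G_0}G_2\longrightarrow G_L(\Sigma_1\cup\Sigma_2)
\]
from the coproduct of $G_1$ and $G_2$ amalgamated over $G_0$, computed among G\"odel algebras.

\begin{corollary}\label{cor:kappa}
If $L$ is an intermediate predicate logic with propositional fragment $\LC$, then there are finite sets $\Sigma_1,\Sigma_2$ for which $\kappa$ is not injective.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, there is $\varphi\to\psi\in L$ with no interpolant. Let $\Sigma_1$ and $\Sigma_2$ be the sets of symbols of $\varphi$ and $\psi$. If $\kappa$ were injective, then $\varphi\le\psi$ would hold in $G_1\sqcup_{G_0}G_2$, and hence in the superamalgam $H$. This would yield an interpolant in $G_0$.
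\end{proof}

Let $Y_i$ be the Esakia dual of $G_i$. By~\cite{Car24}, the points of the dual of the coproduct of $G_1$ and $G_2$ are the nonempty closed chains of $Y_1\times Y_2$ whose two projections are upsets. Those contained in the fiber product $Y_1\times_{Y_0}Y_2$ form the dual of $G_1\sqcup_{G_0}G_2$. Corollary~\ref{cor:kappa} then says that one of these chains is not induced by any prime $L$-theory in the joint language.

The two ladders in the proof of Proposition~\ref{prop:nocut} show how this happens. Their truth values can be interleaved over the common part, but every interleaving places the value of $s$ between the values selected by $Q$ and the supremum that these values are required to have.

\end{document}
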